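\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}

\title{Star Retractions and Eigenvalues\\ of Flag Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cliques of an $n$-vertex graph $G$ form a simplicial complex
$X(G)$, called its flag complex. Write $\mu_k(G)$ for the least
eigenvalue of the reduced $k$-Laplacian of $X(G)$. We give a short
self-contained proof of a result of Aharoni, Berger and Meshulam.

\medskip\noindent
{\bf Theorem:} $k\mu_k(G)\geq (k+1)\mu_{k-1}(G)-n$ for $k\geq 1$.

\medskip\noindent
The proof rests on one observation: in every dimension, the Laplacian
of a flag complex is the sum of the maps induced by $n$ retractions,
one onto the star of each vertex.
\end{abstract}

\section{Introduction}

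Consider a simple graph $G=(V,E)$ on $n\geq 2$ vertices. Its {\it
Laplacian} $L_G$ is the diagonal matrix of degrees minus the adjacency
matrix, and its {\it spectral gap} $\lambda_2(G)$ is the second
smallest eigenvalue of $L_G$. The cliques of $G$ are the simplices of
the {\it flag complex} $X(G)$. For $0\leq k\leq\dim X(G)$ this complex
carries a reduced Laplacian $\Delta_k$, defined in Section
\ref{s:prel}, whose least eigenvalue we call $\mu_k(G)$. The first of
these numbers is $\mu_0(G)=\lambda_2(G)$. Aharoni, Berger and Meshulam
showed that each of them controls the next.

\begin{theorem}[\cite{ABM}]\label{t:main}
For $1\leq k\leq \dim X(G)$,
$$k\mu_k(G)\geq (k+1)\mu_{k-1}(G)-n.$$
\end{theorem}

For larger $k$ there are no nonzero $k$-cochains, and so no eigenvalue
to bound. Iterating the inequality gives a vanishing criterion, from
which the domination and matching theorems of \cite{ABM} are derived.

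\begin{theorem}[\cite{ABM}]\label{t:van}
The group $\tilde H^k(X(G);\R)$ vanishes whenever
$\lambda_2(G)>\frac{kn}{k+1}$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem
\ref{t:main}. For $w\in V$ define $r_w:V\to V$ by
$$r_w(v)=\begin{cases} v & \text{if } vw\in E,\\
w & \text{otherwise.}\end{cases}$$
Geometrically, $r_w$ is a simplicial retraction of $X(G)$ onto the
closed star of $w$. We show that a $k$-cochain $\phi$ and an ordered
$k$-simplex $\sigma$ always satisfy
\begin{equation}\label{e:star}
\Delta_k\phi(\sigma)=\sum_{w\in V}\phi(r_w\sigma).
\end{equation}
This formula has the same shape in all dimensions. To compare
$\Delta_{k-1}$ with $\Delta_k$, it is therefore enough to compare
applying $r_w$ to all vertices of $\sigma$ but one with applying it to
all of them, and this can be done by inspection.

\medskip\noindent
{\bf Remarks:}

\smallskip\noindent
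1. The proof in \cite{ABM} adapts the method of Garland \cite{G}. It
expands the squared norms of the coboundary and the boundary of a
cochain and of its localizations, matches the cross terms, and bounds
the remainder by an inequality on degrees of simplices. We keep its
choice of test cochains, which are obtained by fixing one vertex in an
eigenvector, but need none of these expansions. Lew \cite{L1} extended
the method of \cite{ABM} to complexes without large missing faces. In
\cite{L2} he strengthened Theorem \ref{t:van} using additive compound
matrices. That argument compares $\Delta_k$ with $\Delta_0$ rather than
with $\Delta_{k-1}$.

\smallskip\noindent
2. The simplest earlier proof of Theorem \ref{t:main} known to us is
due to Bartmann and Keller \cite{BK}, whose result covers arbitrary
complexes. They start from the fact that the Laplacian of the full
simplex is $nI$. They then express $nI-\Delta_k$ through an error
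operator with values on non-faces, prove that this operator is
compatible with localization, and double count over the non-faces
(Lemmas 2.1, 4.3 and 4.4 there). Finally, for flag complexes, they
bound the number of facets of a non-face that belong to the complex.
Their starting fact is the case $G=K_n$ of (\ref{e:star}), and our
proof of (\ref{e:star}) for general $G$ has only one further case, in
which all terms vanish. The four subsequent steps are replaced by Claim
\ref{c:omit}, which involves neither signs nor norms. The price is that
our argument is specific to flag complexes.

\smallskip\noindent
3. Collecting terms in (\ref{e:star}) recovers the known matrix of
$\Delta_k$ (see \cite{DR} and Lemma 2.8 in \cite{L2}), and each summand
comes from the classical contracting homotopy of a cone. We have not
seen the expression as a sum over retractions, or its use for Theorem
\ref{t:main}, elsewhere. Bounding a least eigenvalue by leaving out
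each variable in turn is a familiar device in many-body quantum
mechanics, where it underlies the Hall--Post inequalities.

\medskip
Section \ref{s:prel} fixes notation. Formula (\ref{e:star}) and both
theorems are proved in Section \ref{s:proof}.

\section{Simplicial Preliminaries}\label{s:prel}

Put $X=X(G)$. An {\it ordered $k$-simplex} is a tuple
$\sigma=(v_0,\ldots,v_k)\in V^{k+1}$ with pairwise adjacent entries. No
vertex is adjacent to itself, so the entries are distinct. For any
tuple $\sigma$, write $\sigma_i$ for $\sigma$ with the entry $v_i$
deleted, and $w\sigma$ for $(w,v_0,\ldots,v_k)$.

The space $C^k$ of {\it $k$-cochains} consists of the skew-symmetric
functions $V^{k+1}\to\R$ that vanish on all tuples other than ordered
simplices. The empty tuple counts as a simplex, so $C^{-1}=\R$. In this
notation the standard inner product on $C^k$ is
$$(\phi,\psi)=\frac{1}{(k+1)!}\sum_{\sigma\in V^{k+1}}
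\phi(\sigma)\psi(\sigma).$$
The coboundary $d_{k-1}:C^{k-1}\to C^k$ and its adjoint are given, on
ordered simplices $\sigma$ and $\tau$, by
\begin{equation}\label{e:d}
d_{k-1}\psi(\sigma)=\sum_{i=0}^k(-1)^i\psi(\sigma_i),\qquad
d_{k-1}^*\phi(\tau)=\sum_{w\in V}\phi(w\tau).
\end{equation}
The second formula holds because, by skew-symmetry, each of the $k+1$
terms in the first contributes
$\frac{1}{(k+1)!}\sum_{w,\tau}\psi(\tau)\phi(w\tau)$ to
$(d_{k-1}\psi,\phi)$.

The {\it reduced Laplacian} is the self-adjoint operator
$\Delta_k=d_k^*d_k+d_{k-1}d_{k-1}^*$ on $C^k$. If $J$ is the all ones
matrix and $\overline G$ is the complement of $G$, then
$\Delta_0=L_G+J=nI-L_{\overline G}$. The first expression shows that
the spectrum of $\Delta_0$ is that of $L_G$ with one zero replaced by
$n$. The second shows that no eigenvalue exceeds $n$. Hence
$\mu_0(G)=\lambda_2(G)$.

\section{Star Retractions and Eigenvalues}\label{s:proof}

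For $\sigma=(v_0,\ldots,v_k)$ let
$r_w\sigma=(r_w(v_0),\ldots,r_w(v_k))$.

\begin{claim}\label{c:star}
If $k\geq 0$, $\phi\in C^k$ and $\sigma$ is an ordered $k$-simplex,
then
$$\Delta_k\phi(\sigma)=\sum_{w\in V}\phi(r_w\sigma).$$
\end{claim}

\begin{proof}
By (\ref{e:d}),
$$\Delta_k\phi(\sigma)=\sum_{w\in V}
\Big[\,d_k\phi(w\sigma)+\sum_{i=0}^k(-1)^i\phi(w\sigma_i)\Big].$$
We check that the bracket equals $\phi(r_w\sigma)$. If all entries of
$\sigma$ are adjacent to $w$, then $w\sigma$ is a simplex, and by the
definition of $d_k$ the bracket is $\phi(\sigma)=\phi(r_w\sigma)$. If
exactly one entry $v_i$ is not adjacent to $w$ (possibly $v_i=w$), then
$w\sigma_i$ is the only simplex appearing in the bracket, which reduces
to $(-1)^i\phi(w\sigma_i)=\phi(r_w\sigma)$. If at least two entries are
not adjacent to $w$, then no simplex appears in the bracket and
$r_w\sigma$ contains $w$ twice, so both sides are zero.
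\end{proof}

Let $r_w^j\sigma$ be the tuple obtained by applying $r_w$ to every
entry of $\sigma$ except the one in position $j$.

\begin{claim}\label{c:omit}
If $\phi\in C^k$, $\sigma\in V^{k+1}$ and $w\in V$, then
$$\sum_{j=0}^k\phi(r_w^j\sigma)-k\,\phi(r_w\sigma)$$
is either $\phi(\sigma)$ or $0$.
\end{claim}

\begin{proof}
Suppose that for some $i$, all entries in positions other than $i$ are
adjacent to $w$. Then $r_w^i\sigma=\sigma$, while
$r_w^j\sigma=r_w\sigma$ for the $k$ indices $j\neq i$. The expression
is thus $\phi(\sigma)$.

Otherwise two positions hold non-neighbors of $w$. In each of the
tuples $r_w^j\sigma$ and $r_w\sigma$, one of these positions holds $w$
and the other holds a non-neighbor of $w$, possibly $w$ itself. None of
these tuples is a simplex, so every term is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\phi\in C^k$ with $\Delta_k\phi=\mu_k(G)\phi$ and
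$\sum_\sigma\phi(\sigma)^2=1$. Here and below $\sigma$ runs over
$V^{k+1}$ and $w$ over $V$. Since $\phi$ vanishes off simplices, Claim
\ref{c:star} gives
\begin{equation}\label{e:top}
\mu_k(G)=\sum_{w,\sigma}\phi(\sigma)\phi(r_w\sigma).
\end{equation}
Fix a position $j$. Setting the $j$-th argument of $\phi$ equal to a
vertex $u$ leaves a $(k-1)$-cochain $\psi$ in the other arguments. The
minimality of $\mu_{k-1}(G)$ and Claim \ref{c:star} give
$$\mu_{k-1}(G)\sum_{\tau\in V^k}\psi(\tau)^2\leq
\sum_{\tau\in V^k}\psi(\tau)\Delta_{k-1}\psi(\tau)=
\sum_w\sum_{\tau\in V^k}\psi(\tau)\psi(r_w\tau).$$
Summed over $u\in V$, this reads
\begin{equation}\label{e:low}
\mu_{k-1}(G)\leq\sum_{w,\sigma}\phi(\sigma)\phi(r_w^j\sigma).
\end{equation}
Add (\ref{e:low}) over $j=0,\ldots,k$, subtract $k$ times
(\ref{e:top}), and apply Claim \ref{c:omit}:
\begin{align*}
(k+1)\mu_{k-1}(G)-k\mu_k(G)
&\leq\sum_{w,\sigma}\phi(\sigma)
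\Big(\sum_{j=0}^k\phi(r_w^j\sigma)-k\,\phi(r_w\sigma)\Big)\\
&\leq\sum_{w,\sigma}\phi(\sigma)^2=n.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:van}]
The deduction is the one in \cite{ABM}. We may assume
$0\leq k\leq\dim X$. Theorem \ref{t:main} says that
$(n-\mu_i(G))/(i+1)$ is non-increasing in $i$. Therefore
$$n-\mu_k(G)\leq(k+1)(n-\lambda_2(G))<n,$$
and $\Delta_k$ is injective. A $k$-cocycle orthogonal to all
coboundaries is annihilated by both $d_k$ and $d_{k-1}^*$, hence by
$\Delta_k$, and so it is zero. Thus every $k$-cocycle is a coboundary.
\end{proof}

\end{document}
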